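# Locating dynamical phase transitions in time series: when the Lyapunov measure diverges and when it vanishes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lyapunov measure Λ, obtained from the slope of the Rényi entropy spectrum of a state-transition network at $q=1$, has been proposed as a precursor that diverges at tipping points. We determine its behavior at fixed resolution and order. We prove that Λ diverges if and only if the network splits into two sufficiently long-lived phases with different entropy rates. When chaos collapses onto a cycle through short bursts, Λ instead vanishes, following the parameter-free law $\Lambda\simeq S\ln(1/S)$, where $S$ is the entropy rate. For the logistic map with weak noise, at distance ε from a saddle-node bifurcation, we prove that Λ is of order $\sqrt\varepsilon\ln^2\varepsilon$. The phase transition is located at an order $q_*<1$. Two quantities computed from the existing closed form do diverge: the ratio $\Lambda/S^2$ and the curvature of the spectrum near $q_*$.

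---

*Complex systems and time series.—* Recognizing an approaching change of regime from a recorded signal is a recurring task in climate research, physiology and finance. An indicator used for this purpose should come with a statement of which transitions it detects. Sándor *et al.* [1,2] encode the signal as a Markov chain and evaluate, in closed form, the derivative of its Rényi entropy spectrum at $q=1$. This Lyapunov measure is known in information theory as the varentropy rate [3]. Motivated by the singularity at $q=1$ in weakly intermittent maps [4], they found sharp peaks just before periodic windows. They interpreted these as divergences present for any partition and order.

Several earlier results bear on this interpretation. Laminar phases near a saddle-node bifurcation last for times of order $\varepsilon^{-1/2}$ [5], and the burst frequency is known rigorously for suitable parameter sets of unimodal families [6]. Singularities of generalized spectra at this transition were described through numerics and solvable models [7,8]. Diffusion coefficients diverge in metastable expanding maps [9]. Recently, Okubo showed that rare transitions add a logarithmic factor to the first-order entropy of maps with infinite invariant measure [10]. These works do not determine the behavior of Λ.

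Here we give a necessary and sufficient condition for its divergence and derive its scaling at the collapse of chaos. We show that it tends to zero at the logistic bifurcation examined in Ref. [1], and we identify measures that provably diverge there. All proofs are in the Supplemental Material (SM).

*Markov chains.—* Consider a stationary ergodic series over $n\ge2$ symbols. Its state-transition network (STN) of order $m$ has as states the $N\le n^m$ words of length $m$ that occur with positive probability. Let $\rho_i$ be the frequency of state $i$, and let $Q_{ij}=\rho_iw_{ij}$ be the frequency of the transition $i\to j$. The edge lengths and node entropies are
$$l_{ij}=-\ln w_{ij},\qquad S_i=\sum_jw_{ij}l_{ij}.$$

Let $\alpha_{\max}(q)$ be the largest eigenvalue of $\mathbf W_q=(w_{ij}^q)$. The truncated Rényi entropy $\tilde K_q$ is determined by $P(q)=\ln\alpha_{\max}(q)=(1-q)\tilde K_q$. The two measures of Ref. [1] are $S=-P'(1)=\sum_i\rho_iS_i$ and
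$$\Lambda=P''(1)=\boldsymbol\rho^\top\mathbf L_2\mathbf 1-S^2+2\boldsymbol\rho^\top\mathbf L_1\mathbf B\mathbf L_1\mathbf 1,\tag{1}$$
where $(\mathbf L_k)_{ij}=w_{ij}l_{ij}^k$ and $\mathbf B=(\mathbf I-\mathbf W+\mathbf 1\boldsymbol\rho^\top)^{-1}-\mathbf 1\boldsymbol\rho^\top$.

Throughout, $n$ and $m$ are arbitrary but fixed. The positive constants $c,C$ may change from line to line but do not depend on the distance to the transition. We write $X\asymp Y$ for $cY\le X\le CY$, and $X\simeq Y$ for $X/Y\to1$.

*Bottlenecks.—* For a nonempty proper subset $A$ of the states, define the outgoing flux and the excess entropy production,
$$\Phi(A)=\sum_{i\in A,\,j\notin A}Q_{ij},\qquad G(A)=\sum_{i\in A}\rho_i(S_i-S).$$
Let $t_1=\rho(A)/\Phi(A)$ and $t_2=\rho(A^c)/\Phi(A)$ be the mean residence times on the two sides of the cut. Let $\Delta S$ be the difference between the mean node entropies of the two sides. Since $|G(A)|=\rho(A)\rho(A^c)|\Delta S|$,
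$$\Omega\equiv\max_A\frac{G(A)^2}{\Phi(A)}=\max_A\,(\Delta S)^2\frac{t_1^2t_2^2}{(t_1+t_2)^3}.\tag{2}$$

**Theorem 1.** *Every STN satisfies*
$$\Big(\frac{4\Omega}{N}-\frac{\ln^2n}{4}\Big)_+^{1/2}-c_n\;\le\;\sqrt\Lambda\;\le\;\sqrt{2N\Omega}+c_n,\tag{3}$$
*where $c_n=\ln n+\sqrt2$. In particular, $\Lambda\to\infty$ if and only if $\Omega\to\infty$.*

No reversibility or mixing assumption is needed (Sections A and B of the SM). By Eq. (2), divergence requires a cut for which
$$(\Delta S)^2\,t_{\rm short}^2/t_{\rm long}\to\infty.$$
Critical slowing down of a single phase is therefore not enough. At fixed $t_1$ and $\Delta S$, the contribution of a cut rises to $\frac4{27}(\Delta S)^2t_1$ at $t_2=2t_1$ and then decays to zero. This provides a mechanism for high but finite peaks before a transition.

*Collapse of chaos.—* Let the series spend most of its time on a cycle Γ of $p$ distinct states. We call the $p$ edges of Γ *regular*, and every other edge leaving a state of Γ an *exit*.

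Let $\eta>0$ be the total frequency of exits, that is, the burst rate. Let $\delta=1-\rho(\Gamma)$. Let $R$ be the number of steps that the observed series needs to reach Γ, with $R=0$ on Γ. We set
$$L=\ln(1/\eta),\qquad\theta^2=1+\langle R\rangle/\eta.$$
If τ is the number of consecutive off-cycle states following an exit, then $\theta^2=1+\langle\tau(\tau+1)/2\rangle$. Thus θ measures the root-mean-square burst duration in the data.

**Theorem 2.** *If $\eta+\delta$ is small enough, then*
$$S=\eta\,[L+O(\theta)],\qquad\Lambda=\eta\,[L+O(\theta)]^2,\tag{4}$$
$$S\ge\eta\,[L-O(1)],\qquad\frac{\Lambda}{S^2}\ge\frac{1-O(\delta+1/L)}{\eta}.\tag{5}$$
*The constants depend only on $n$ and $m$. Hence, if $\eta\to0$ with $\theta=o(L)$,*
$$\Lambda\simeq S\ln\frac1S\to0,\qquad\frac{\Lambda}{S^2}\simeq\frac1\eta\to\infty.\tag{6}$$

The series need not be Markovian, and the theorem holds for any dimension and any symbolic encoding (Section C of the SM). Equation (6) shows that Λ vanishes at the tipping point, while $\Lambda/S^2$ measures the mean time between bursts.

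*Logistic map.—* We now verify these hypotheses for
$$x_{s+1}=r_sx_s(1-x_s),\qquad r_s=r_c-\varepsilon+\sigma\xi_s.\tag{7}$$
The $\xi_s$ are independent and uniform on $[-1,1]$, and $0\le\sigma\le c_0\varepsilon$ for a small constant $c_0$.

At $r_c$ the map $f$ has a generic saddle-node cycle $z_0,\dots,z_{p-1}$. This means that in a coordinate $u=\pm(x-z_0)$, the $p$-th iterate at $r=r_c-\varepsilon$ is
$$u+au^2+b\varepsilon+O(|u|^3+\varepsilon|u|+\varepsilon^2),\qquad a,b>0.$$

We partition $[0,1]$ into intervals such that the $z_j$ are interior to different cells, and the closed cell of $z_0$ contains no other fixed point of $f^p$. The example of Ref. [1] meets these conditions. It has 32 equal cells and $r_c=1+\sqrt8$, with cycle $0.5144$, $0.9563$, $0.1599$.

Take any ergodic stationary state of Eq. (7) on $(0,1)$ that has a density μ, and put
$$H=\ln\frac1\varepsilon+\Big(\int\mu\ln_+^2\mu\,dx\Big)^{1/2}.$$
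For $\sigma>0$ the density always exists, and $H\le C\ln(1/\sigma)$.

**Theorem 3.** *(a) If ε and $\sqrt\varepsilon H$ are small enough, then*
$$c\sqrt\varepsilon\ln^2\varepsilon\le\Lambda\le C\sqrt\varepsilon\,H^3,\qquad\frac{\Lambda}{S^2}\ge\frac{c}{\sqrt\varepsilon\,H}.\tag{8}$$
*(b) If $\sigma\asymp\varepsilon$, then $\theta=O(1)$ and $\eta\asymp\sqrt\varepsilon$. Hence Eq. (6) holds, and*
$$\Lambda\asymp\sqrt\varepsilon\ln^2\varepsilon,\qquad(S^2/\Lambda)^2\asymp\varepsilon.\tag{9}$$
*(c) For $\sigma=0$ and $r_c=1+\sqrt8$, there is a sequence $\varepsilon\to0$ of chaotic parameters along which $H=O(\ln(1/\varepsilon))$, so that $\Lambda\to0$.*

By part (a), noise as weak as $\sigma=\exp(-\varepsilon^{-1/7})$ already forces $\Lambda\to0$, with no parameter values excluded. By part (b), the two outputs of the method of Ref. [1] give the distance to the bifurcation up to constant factors. The main step is a bound on burst durations that is uniform over all parameter sequences (Sections D and E of the SM).

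*Location of the transition.—* To see why $q=1$ misses the singularity, consider $\Lambda(q)=P''(q)$. It needs no new formula. If $\boldsymbol\varphi$ is the positive right eigenvector of $\mathbf W_q$, the standard Doob transform
$$w^{(q)}_{ij}=\frac{w_{ij}^q\,\varphi_j}{\alpha_{\max}(q)\,\varphi_i}$$
is a stochastic matrix. Its function $P$ is $q'\mapsto P(qq')-q'P(q)$. Therefore $q^2\Lambda(q)$ is Eq. (1) evaluated on $w^{(q)}$.

Let $\mathbf M_q$ be the block of $\mathbf W_q$ on the off-cycle states, and let $P_b(q)$ be the logarithm of its spectral radius. This block represents the chaotic saddle visited during the bursts.

**Theorem 4.** *Let $\eta+\delta\to0$. Suppose that $P_b(q_0)\ge0$ and $P_b(1)\le-\kappa$ for fixed $q_0,\kappa>0$. Then $P_b$ has a unique zero $q_*$, which satisfies*
$$q_0\le q_*\le\frac{\ln n}{\kappa+\ln n}<1.$$
*At some $q=q_*+o(1)$,*
$$\Lambda(q)\ge c\,\eta^{-q_*/(k+1)},\tag{10}$$
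*where $k\le n^m$ is the largest multiplicity of the eigenvalue 1 among the limit points of $\mathbf M_{q_*}$.*

*The hypotheses hold for Eq. (7) with $r_c=1+\sqrt8$ and $\sigma\asymp\varepsilon$, under two conditions on the partition. The cells of the cycle must miss $[0.26,0.27]\cup[0.58,0.93]$, and the inner cell boundaries must lie in the basin of the cycle.*

These conditions hold for almost every small displacement of the boundaries of the 32-cell partition. For a simple eigenvalue, Eq. (10) gives a divergence at least as fast as $\varepsilon^{-q_*/4}$.

The picture of a laminar and a chaotic branch crossing in the spectrum goes back to studies such as Refs. [7,8]. Theorem 4 establishes it, with a rate, for the estimator built from the time series (Section F of the SM). When escape from the saddle is slow, $q_*$ can be close to 1, and the transition then resembles one at $q=1$.

*Conclusions.—* At fixed resolution and order, the Lyapunov measure diverges precisely when two sufficiently long-lived phases have different entropy rates. At the collapse of chaos through short bursts it vanishes as $S\ln(1/S)$, so a falling Λ does not indicate that the system is moving away from a tipping point. The ratio $\Lambda/S^2$ and the curvature $\Lambda(q)$ near $q_*$ diverge in this limit, and both follow from Eq. (1).

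The results concern stationary statistics. They do not cover the limit $m\to\infty$, which is the setting of the transition at $q=1$ in Ref. [4]. For the noise-free logistic map, we cover the parameters with controlled $H$. We do not claim that $\Lambda\to0$ along all parameters. Equation (10) is only a lower bound, and we have not verified the burst conditions for the Hénon map.

---

# Supplemental Material

### A. Martingale form of the Lyapunov measure

Put $g_i=S_i-S$ and $\mathbf h=\mathbf B\mathbf L_1\mathbf 1$. Then $(\mathbf I-\mathbf W)\mathbf h=\mathbf g$ and $\boldsymbol\rho^\top\mathbf h=0$. Define
$$d_{ij}=l_{ij}-S+h_j-h_i,$$
so that $\sum_jw_{ij}d_{ij}=0$ for every $i$. By stationarity,
$$\sum_{ij}Q_{ij}d_{ij}^2=\sum_{ij}Q_{ij}(l_{ij}-S+h_j)^2-\sum_i\rho_ih_i^2=\Lambda,\tag{S1}$$
where the last equality follows by expanding the square and comparing with Eq. (1).

Write $d_{ij}=(l_{ij}-S_i)+(h_j-(\mathbf W\mathbf h)_i)$. Let $V$ and $D$ be the mean squares of these two terms under $Q$. The triangle inequality gives
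$$|\sqrt\Lambda-\sqrt D|\le\sqrt V,\qquad|\sqrt\Lambda-\sqrt V|\le\sqrt D.\tag{S2}$$
Since $\mathbf W\mathbf h=\mathbf h-\mathbf g$,
$$D=2\mathcal E-\sum_i\rho_ig_i^2,\qquad\mathcal E=\sum_i\rho_ih_ig_i=\frac12\sum_{ij}Q_{ij}(h_i-h_j)^2.\tag{S3}$$

Each state has at most $n$ successors. Hence $0\le S_i\le\ln n$, and $\sum_i\rho_ig_i^2\le\frac14\ln^2n$. Also, from any state the next edge is longer than $\ln n+y$ with probability at most $e^{-y}$. Its root-mean-square length is therefore at most $c_n$, which gives $\sqrt V\le c_n$.

### B. Bounds from cuts

Theorem 1 follows from Eqs. (S2) and (S3) once we show that
$$2\Omega/N\le\mathcal E\le(N-1)\Omega.\tag{S4}$$
The upper bound uses level sets, as in Cheeger's inequality [11]. The lower bound uses the cycle decomposition familiar from sector conditions [12].

*Upper bound.* Order the states so that $h_1\ge\dots\ge h_N$. Put $A_k=\{1,\dots,k\}$ and $\gamma_k=h_k-h_{k+1}$. Summation by parts gives $\mathcal E=\sum_k\gamma_kG(A_k)$.

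The flux across a cut is the same in both directions, so Eq. (S3) gives $\mathcal E\ge\sum_k\gamma_k^2\Phi(A_k)$. Hence
$$\mathcal E\le\sum_{k=1}^{N-1}\gamma_k\sqrt{\Omega\,\Phi(A_k)}\le\sqrt{(N-1)\,\Omega\,\mathcal E}.$$

*Lower bound.* The flow $Q$ is a sum of flows around simple cycles $\mathcal C$, with weights $\omega_{\mathcal C}\ge0$. In the identity
$$G(A)=\sum_{i\in A}\sum_jQ_{ij}(h_i-h_j),$$
only cycles that cross the cut contribute. Their total weight is at most $\Phi(A)$.

The increments of $h$ around a cycle sum to zero. A crossing cycle therefore contributes, in absolute value, at most
$$\frac{\omega_{\mathcal C}}2\sum_{(i,j)\in\mathcal C}|h_i-h_j|\le\frac{\omega_{\mathcal C}}2\Big[N\sum_{(i,j)\in\mathcal C}(h_i-h_j)^2\Big]^{1/2}.$$
The Cauchy–Schwarz inequality over cycles gives $G(A)^2\le\frac N2\Phi(A)\,\mathcal E$. ∎

### C. Rare bursts

*Residence times.* Let $A$ be disjoint from Γ. By stationarity, the observed series leaves $A$ at any prescribed step with probability $\Phi(A)$. Therefore $\Pr(R>k)\ge\rho(A)-k\Phi(A)$. Summing over $k\ge0$ gives
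$$\rho(A)^2/\Phi(A)\le2\langle R\rangle.\tag{S5}$$
Taking $A=\Gamma^c$ gives $\delta\le\sqrt2\,\eta\theta$. We also have $\delta\le\langle R\rangle$.

*Local terms.* The total flow into Γ along non-regular edges is η. The frequencies of consecutive states of Γ thus differ by at most η, and $\rho_i=1/p+O(\eta+\delta)$ on Γ.

Write the frequencies of the exits as $Q_{ij}=\eta\pi_{ij}$. Then π is a probability vector on at most $pn$ edges, and on these edges
$$l_{ij}=L+\ln\rho_i-\ln\pi_{ij}.$$
Regular edges have length $O(\eta)$. Off-cycle states contribute $O(\delta)$ to the first two moments of $l$.

The states of Γ therefore contribute $\eta[L+O(1)]$ to $S$, and the others contribute a nonnegative amount $O(\delta)$. This proves both claims about $S$.

For the same reasons, $l-L\cdot1_{\rm exit}$ has mean square $O(\eta+\delta)$. Moreover, $\sum_i\rho_iS_i^2=O(\eta^2L^2+\delta)=O(\eta+\delta)$. Hence
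$$\sqrt V=\sqrt\eta\,[L+O(\theta)].$$

*Cuts.* If both sides of a cut meet Γ, a regular edge crosses it. Then $\Phi\ge1/(2p)$ and $|G|\le S$.

Otherwise we may take $A$ disjoint from Γ. Then $|G(A)|\le\rho(A)\ln n$, and Eq. (S5) applies. Altogether,
$$\Omega\le C(S^2+\langle R\rangle)\le C\eta\theta^2.$$
Equations (S2)–(S4) now give the formula for Λ in Eq. (4).

*Lower bound.* This step is a variant of the kinetic uncertainty relation [13]. For $i\in\Gamma$, let $e_i$ be the exit probability and let $d_i$ be the value of $d_{ij}$ on the regular edge.

Since $d_{ij}$ has zero mean at $i$, we have $d_i=0$ if $e_i=0$. Otherwise,
$$\sum_jw_{ij}d_{ij}^2\ge d_i^2(1-e_i)/e_i.$$
Around Γ the terms in $h$ cancel, so $\sum_\Gamma d_i=\sum_\Gamma l-pS$. Equation (S1) and the Cauchy–Schwarz inequality give
$$\Big(pS-\sum_\Gamma l\Big)^2\le\Lambda\sum_{i\in\Gamma}\frac{e_i}{\rho_i(1-e_i)}.$$
The last sum equals $p^2\eta[1+O(\eta+\delta)]$, and $\sum_\Gamma l=O(\eta)=O(S/L)$. This proves Eq. (5). ∎

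### D. Burst durations in the logistic map

In this section the parameter sequence is arbitrary, subject to $|r_s-r_c+\varepsilon|\le c_0\varepsilon$. All estimates are uniform in the sequence.

*The channel.* Put $v(u)=au^2+b\varepsilon$. For $|u|\le u_0$, with $u_0$, $c_0$ and ε small, the map $u\mapsto u'$ over one period is increasing, and
$$u'-u\asymp v(u).\tag{S6}$$
Crossing an interval thus takes a number of periods comparable to $\int du/v$, up to an additive constant.

Choose small open intervals $U_j\ni z_j$ inside the cells, with $U_0\subset\{|u|<u_0\}$, and let $U$ be their union. We take them so small that an orbit staying in $U$ visits them in cyclic order. Choose $u_1$ small enough that an orbit with $|u|\le2u_1$ stays in $U$ for the next period.

The basin $\mathcal B$ is the open set of points whose $f$-orbit enters $-u_1<u<0$. We use two classical facts.

1. The critical point $1/2$ and Lebesgue-almost every point of $[0,1]$ lie in $\mathcal B$ [14,15].
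2. Suppose a map with negative Schwarzian derivative sends an interval diffeomorphically onto $(y-3d,y+3d)$. Then the derivative of its inverse varies by at most a factor 4 on $[y-d,y+d]$. This is the Koebe principle [15].

Continuity, compactness and Eq. (S6) give a time $t\asymp\varepsilon^{-1/2}$ with the following trapping property.

**(T)** For each compact $E\subset\mathcal B$ and each neighborhood $U'$ of the cycle, there is $k_0$ such that the following holds for small ε. Every orbit starting in $E$ lies in $U'$, on the side $u<0$, at all times from $k_0$ to $t$.

The same $t$ works for all $E$ and $U'$, because reaching $u=0$ from any fixed negative $u$ takes at least $c\varepsilon^{-1/2}$ steps for small ε.

Let $Z=\{|u|\le K\sqrt\varepsilon\}$. Fix $K$ so large that crossing either half of $\{K\sqrt\varepsilon\le|u|\le u_0\}$ takes fewer than $t/10$ steps. An orbit cannot jump over $Z$. After visiting $Z$, it stays in $U$ for at least $t'\asymp\varepsilon^{-1/2}$ steps.

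**Lemma.** *Let $T(x)$ be the number of steps that the orbit of $x$ spends outside $U$ before it first visits $Z$. Then $\int_0^1e^{cT(x)}dx\le C$.*

*Proof.* Let Π be the closure of the $f$-orbit of the critical value. The finite set $\Pi\setminus U$ has a compact neighborhood $Y'\subset\mathcal B$. The set $Y=[0,1]\setminus(U\cup Y')$ has positive distance $4d$ from Π.

By (T) and continuity, the critical values of every composition of at most $t$ maps lie within $d$ of Π. Also, an orbit visiting $Y'$ reaches $Z$ within $t/4$ steps, of which at most $k_0$ are outside $U$.

Start with Lebesgue measure on $[0,1]$ at time $s$. Let $F(s,s')$ be the supremum over $Y$ of its density at time $s'$. Cover $Y$ by finitely many intervals $[y-d,y+d]$ with $y\in Y$. Choose a closed subinterval of $\mathcal B$ in each, and let $E$ be their union. Applying the Koebe principle to every inverse branch gives
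$$F(s,s')\le C\,\mathrm{Leb}\{x_s:x_{s'}\in E\},\qquad0<s'-s\le t.$$

By (T), an orbit visits $E$ only a bounded number of times in $t$ steps. Moreover, the starting points outside a set of arbitrarily small measure lie in a compact subset of $\mathcal B$. For small ε, these points do not visit $E$ between times $t/2$ and $t$. Hence
$$\sum_{s'=s}^{s+t}F(s,s')\le C,\qquad\sum_{s'=s+t/2}^{s+t}F(s,s')\le\frac12.\tag{S7}$$

Define $\hat F\le F$ in the same way, keeping only orbits that avoid $Z$ during $[s,s']$. Such an orbit visits $Y$ in every stretch of $t/2$ steps. Indeed, it cannot stay in $U$ for $t/4$ steps, and a visit to $Y'$ would take it to $Z$. For $s'>s+t$ this gives
$$\hat F(s,s')\le\sum_{s''=s+t/2}^{s+t}F(s,s'')\,\hat F(s'',s').$$
Equation (S7) and induction on the time horizon yield $\sum_{s'\ge s}\hat F(s,s')\le C_1$ for all $s$.

We finish with Khas'minskii's moment argument [16]. Let $T_Y$ count the visits to $Y$ before $Z$. Summing over ordered $j$-tuples of visiting times gives $\int\binom{T_Y}{j}dx\le C_1^j$. Therefore
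$$\int_0^1\Big(1+\frac1{2C_1}\Big)^{T_Y}dx\le2.$$
Since $T\le T_Y+k_0+1$, the lemma follows. ∎

### E. Scaling of the two measures

Here Γ consists of the $p$ words generated by the cycle. Stationary orbits stay within $O(\varepsilon)$ of the core $I=[f^2(\frac12),f(\frac12)]$, where $x(1-x)\ge c$. For $\sigma>0$, each noise kick therefore has density $O(1/\sigma)$, and $\mu\le C/\sigma$.

**Proof of Theorem 3(a).** We use the pointwise inequalities
$$cT\le\ln_+\mu+(cT-\ln_+\mu)_+,\qquad\mu\,(cT-\ln_+\mu)_+^2\le2e^{cT}.$$
The point $x_0$ is independent of the later noise, so the lemma gives $\langle T^2\rangle\le CH^2$.

Among the first $t'$ points of the orbit, at most $T$ lie outside $U$. Each affects at most $m+1$ transitions. Non-regular transitions have frequency $\eta+\delta$, so
$$\eta+\delta\le C\sqrt\varepsilon\,H.$$

Put $t''=t'-m$, and let $R_s$ be the value of $R$ at time $s$. At most $mT$ of the first $t''$ states lie off Γ. Each of them has $R_s\le mT+R_{t''}$. Also, $R_{t''}$ has the same law as $R_0$, and $R_0\le mT$. By the Cauchy–Schwarz inequality, $t''\langle R\rangle\le2m^2\langle T^2\rangle$. Hence
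$$\langle R\rangle\le C\sqrt\varepsilon\,H^2.$$

Finally, $u'-u\ge c\,v(u)$ throughout the cell of $z_0$, since its closure contains no other fixed point of $f^p$. A string of regular transitions thus lasts at most $C\varepsilon^{-1/2}$ steps. This gives $1-\delta\le C\varepsilon^{-1/2}\eta$, that is,
$$\eta\ge c\sqrt\varepsilon.\tag{S8}$$
Theorem 2 gives $\Lambda\le C(\eta L^2+\langle R\rangle)$ and $\Lambda\ge S^2/(2\eta)\ge\eta L^2/4$. Inserting the bounds above proves Eq. (8). ∎

**Proof of Theorem 3(b).** For $\sigma\asymp\varepsilon$, the normal form gives
$$u'-u=v\,[1+O(|u|)]+O(\sigma),\qquad\frac{\partial u'}{\partial u}=1+2au+O(v).$$
It follows that
$$\ln\frac{\partial u'}{\partial u}-\ln\frac{v(u')}{v(u)}=O(v+\sigma v^{-1/2}).$$
By Eq. (S6), these errors sum over a passage to at most $C\int(1+\sigma v^{-3/2})\,du=O(1)$. For any stretch of a passage, at fixed noise, we obtain
$$\frac{\partial u_{\rm end}}{\partial u_{\rm start}}\asymp\frac{v(u_{\rm end})}{v(u_{\rm start})}.\tag{S9}$$

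Call a period that starts in $Z$ and ends outside $Z$ a *departure*, and let ϕ be the rate of departures. Departures recur almost surely, by the lemma. They are at least $c\varepsilon^{-1/2}$ steps apart, so $\phi\le C\sqrt\varepsilon$.

Departures start in a subinterval of $Z$ of length $O(\varepsilon)$. Every visit to this subinterval leads to a departure within $O(1)$ periods, so it has stationary probability $O(\phi)$. The last kick has density $O(1/\varepsilon)$. Conditioned on a departure, the end point of that period therefore has density $O(1/\varepsilon)$, supported on an interval of length $O(\varepsilon)$.

Fix the later noise and follow this point until $u>u_1$. Split the interval according to the passage time. On each piece the derivative is of order $1/\varepsilon$, by Eq. (S9). Every piece except the first and the last is mapped onto an interval of length at least $c$. Hence there are $O(1)$ pieces, and each produces a bounded density.

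The lemma now gives $\langle T^2\rangle_{\rm dep}\le C$. Here $T$ counts the steps outside $U$ until the next departure, and the average is over departures. Summing over the intervals between departures yields
$$\eta+\delta\le C\phi\langle T\rangle_{\rm dep}\le C\sqrt\varepsilon,\qquad\langle R\rangle\le C\phi\langle T^2\rangle_{\rm dep}\le C\sqrt\varepsilon.\tag{S10}$$
Together with Eq. (S8) and Theorem 2, this proves part (b). ∎

For later use, note that successive departures are at most $C\varepsilon^{-1/2}(T+1)$ steps apart. Thus $\phi\asymp\sqrt\varepsilon$.

*Geometry at $r_c=1+\sqrt8$.* Take $z_0\approx0.5144$ and $u=x-z_0$. Let $x^*=1-1/r_c\approx0.7388$ be the repelling fixed point, and let $X=\{u_1/2\le u\le u_1\}$.

On $(z_0,x^*)$ we have $f^3(x)>x$. By the intermediate value theorem, every point of this interval has a backward orbit under $f^3$ that decreases to $z_0$. For points with $u\ge u_1/2$, this backward orbit meets $X$.

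The second image of $[z_0+u_1/2,x^*)$ contains $1/2$, and the next two images together cover $I$. Hence **the forward images of $X$ cover $I$.**

**Proof of Theorem 3(c).** Choose a preimage $y\in X$ of $x^*$. Its orbit lies outside $\mathcal B$ and so avoids $1/2$. It therefore continues to a preimage $y_\varepsilon$ of the fixed point.

The first period at which the critical orbit reaches or passes $y_\varepsilon$ in the channel tends to infinity as $\varepsilon\to0$. This integer is locally constant in ε unless the orbit hits $y_\varepsilon$ exactly. So there is a sequence $\varepsilon\to0$ for which the critical point is strictly preperiodic. These maps are chaotic, with a unique absolutely continuous invariant probability measure, which is ergodic [15,17].

The postcritical set $\Pi_\varepsilon$ has $O(\varepsilon^{-1/2})$ points, and their mutual distances are at least $d_\varepsilon=c\varepsilon$. Near the cycle this follows from Eq. (S6). The boundedly many other points converge to distinct points on the critical orbit of $f$ or on the two-sided orbit of $y$.

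An orbit meets the critical point at most once. On the complex disk of radius $d_\varepsilon$ about $x'\in\Pi_\varepsilon$, each inverse branch of an iterate is therefore a univalent function of $x-x'$ or of $\sqrt{x-x'}$.

Apply the Koebe distortion theorem on these disks, and the Koebe principle away from them. The real inverse branches have disjoint images in $[0,1]$. Summing over them bounds the density of every iterate of Lebesgue measure by
$$C\,d_\varepsilon^{-1}\,\mathrm{dist}(x,\Pi_\varepsilon)^{-1/2}.$$
This integrable bound passes to limits of time averages, and hence to μ. Thus $\int\mu^{3/2}dx\le C\varepsilon^{-3}$. Splitting the integral in $H$ at $\mu=\varepsilon^{-12}$ gives $H=O(\ln(1/\varepsilon))$. ∎

### F. Rényi entropy spectrum

*The zero of $P_b$.* The function $P_b$ is nonincreasing and convex [18], and $P_b(0)\le\ln n$. Hence
$$P_b(q)\le(1-q)\ln n-q\kappa,\qquad0\le q\le1.$$
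The existence, uniqueness and location of $q_*$ follow. For $0<y<q_*$, convexity also gives
$$P(q_*-y)\ge P_b(q_*-y)\ge\kappa y.\tag{S11}$$

*The value of $P$ at $q_*$.* Put $\alpha=\alpha_{\max}(q_*)$, so that $1\le\alpha\le n$, and suppose $\alpha>1$. The eigenvalues of $\mathbf M_{q_*}$ lie in the unit disk, and at most $k$ of them approach 1. Cramer's rule gives
$$\|(\alpha\mathbf I-\mathbf M_{q_*})^{-1}\|\le C(\alpha-1)^{-k}.$$

Normalize the positive eigenvector of $\mathbf W_{q_*}$ so that its maximum over Γ is 1. Its off-cycle entries are then at most $C(\alpha-1)^{-k}$. Exits have probability $O(\eta)$. The eigenvalue equation at the maximizing state of Γ therefore gives
$$\alpha\le1+C\eta^{q_*}\big[1+(\alpha-1)^{-k}\big].$$
Consequently $P(q_*)\le\Delta\equiv C\eta^{q_*/(k+1)}$. This also holds if $\alpha=1$.

*The curvature.* Take $y=4\Delta/\kappa$, which tends to zero. Since $P\ge0$ for $q\le1$, Eq. (S11) gives
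$$P(q_*-y)-2P(q_*)+P(q_*+y)\ge2\Delta.$$
The left side equals $y^2P''(q)$ for some $q$ with $|q-q_*|<y$. Thus $\Lambda(q)\ge\kappa^2/(8\Delta)$, which is Eq. (10).

It remains to verify the hypotheses for the logistic map. Equation (S10) already gives $\eta+\delta\to0$.

*Step 1: every open interval $J$ meeting $I$ has stationary probability at least $c_J\sqrt\varepsilon$.* First let $J\subset X$, and consider the $j$ periods after a departure.

In each period, the last kick spreads $u$ uniformly over a length of order ε, while the period map has derivative $1+o(1)$. By induction, after $j$ periods $u$ has density at least $c_j/\varepsilon$ on an interval of length at least $cj\varepsilon$.

Fix the later noise. By Eq. (S9), the integral of $du/v$ over each subsequent image of this interval is at least $cj$. For a large fixed $j$, the first image that reaches beyond $J$ therefore covers $J$. The preimage of $J$ has length at least $c\varepsilon|J|$.

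Each departure thus leads to $J$ with probability at least $c|J|$. Since $\phi\asymp\sqrt\varepsilon$, the claim follows for $J\subset X$.

For general $J$, the images of $X$ cover $I$. Some fixed subinterval of $X$ is therefore mapped into $J$ in a fixed number of steps, for all small ε and all noise values. Stationarity completes the step.

*Step 2: $P_b(q_0)\ge0$.* The fixed point has the homoclinic orbit
$$x^*\leftarrow0.261\leftarrow0.926\leftarrow0.590\leftarrow0.810\leftarrow\cdots.$$
Here $0.261$ stands for $1-x^*$, and all earlier points are obtained with the right inverse branch of $f$. This branch contracts $[0.58,0.82]$ into itself.

The orbit avoids the cells of the cycle. It also avoids the cell boundaries, because it lies outside $\mathcal B$. It therefore generates two different off-cycle loops through the constant word of $x^*$, one of them a self-loop.

By Step 1, every edge of these loops has frequency at least $c\sqrt\varepsilon$. By Eq. (S10), every off-cycle state has frequency at most $C\sqrt\varepsilon$. Hence $w_{ij}\ge c$ on both loops. Their adjacency matrix has spectral radius greater than 1, so $P_b(q_0)\ge0$ for a small fixed $q_0$.

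*Step 3: $P_b(1)\le-\kappa$.* Suppose not. Along a sequence $\varepsilon\to0$ with a fixed set of states, $\mathbf M_1$ then converges to a substochastic matrix with spectral radius 1. This limit has a closed class $A$, so $\rho(A)/\Phi(A)\to\infty$.

The series therefore has sojourns in $A$ of diverging length. Their starting points accumulate at some $y\in I$, and $y\notin\mathcal B$ by (T). The orbit of $y$ thus avoids the cell boundaries, so a fixed neighborhood of $y$ generates a word of $A$.

Step 1 gives $\rho(A)\ge c\sqrt\varepsilon$. Equations (S5) and (S10) then give
$$\frac{\rho(A)}{\Phi(A)}\le\frac{2\langle R\rangle}{\rho(A)}\le C,$$
a contradiction. ∎
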